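\documentclass{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\newcommand{\full}{\mathrm{full}}
\newcommand{\KMD}{\mathrm{KM+D}}
\newcommand{\wt}{\mathrm{wt}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{keylem}{Key Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\title[Full level structures by counting monomials]
{Full level structures on pairs of roots of unity: flatness by counting monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
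We give a short proof of Wake's theorem that full level structures on
$\mu_p\times\mu_p$ are parametrized by a flat $\Z$-scheme. The proof consists
of one Vandermonde determinant and a count of monomials.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem}
Let $p$ be a prime. A homomorphism $(\Z/p\Z)^2\to\mu_p\times\mu_p$ is a
$2\times2$ matrix of $p$-th roots of unity. Where $p$ is invertible, such a
matrix is a full level structure if it is an isomorphism. One would like
explicit equations over $\Z$ that express this condition and define a flat
scheme. This is a basic test case for the construction of integral models of
Shimura varieties with full level at $p$.

Wake \cite{wake} found such equations. They say that every non-trivial
combination of the rows, and every non-trivial combination of the columns, is
a primitive vector. We recall them in Section~\ref{sec:defn}; the scheme they
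define is written $\uHom^\full_\Z((\Z/p\Z)^2,\mu_p\times\mu_p)$. The difficulty
in proving it flat is to show that its fiber at $p$ has length at most
$\#\GL_2(\F_p)$.

\subsection{Previous results}
For subgroups of curves, a good theory of level structures is due to Drinfeld
\cite{drinfeld} and Katz and Mazur \cite{katz-mazur}. For other group schemes,
Katz and Mazur proposed the notion of $\times$-homomorphism, but Chai and Norman
\cite[Appendix]{chai-norman} showed that for $\mu_p\times\mu_p$ it leads to a
scheme that is not flat.

Wake proves the flatness of his scheme in \cite[Section 3]{wake} by adjoining
the equations modulo $p$ one at a time, and estimating the growth of the ideal
at each step. This requires bounds on intersections of ideals. He obtains them
by two inductions, using the left and right actions of $\GL_2(\F_p)$ and a
division lemma in $\F_p[x,y]/(x^p,y^p)$. The argument also determines the
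dimensions of the intermediate ideals, which we do not consider here.

Kottwitz and Wake \cite{kottwitz-wake} later extended the notion of primitive
vector to truncated $p$-divisible groups. Guan \cite{guan} extended the
flatness theorem to $G\times G$, for $G$ a group scheme of order $p$ over a
$\Z_p$-scheme, by reducing to Wake's case. We know of no earlier proof of that
case other than the original one.

\subsection{Result}
We give a new proof of the main theorem of \cite{wake}.

\begin{thm}[{\cite[Theorem 1.1]{wake}}]\label{thm:main}
For every prime $p$, the finite $\Z$-scheme
$\uHom^\full_\Z((\Z/p\Z)^2,\mu_p\times\mu_p)$ is flat, of rank
$\#\GL_2(\F_p)$.
\end{thm}

The idea is to break the symmetry between the four entries of the matrix.
Modulo $p$, we give weight $1$ to three of the four coordinates at the identity
and weight $2$ to the last. The lowest-weight parts of the equations then
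generate a monomial ideal, and exactly $\#\GL_2(\F_p)$ monomials lie outside
it. This gives the required bound at once, with no intersections of ideals, no
induction on the equations, and no action of $\GL_2(\F_p)$. It also gives an
explicit basis of the coordinate ring over $\Z_{(p)}$
(Corollary~\ref{cor:basis}).

For completeness, Section~\ref{sec:comparison} derives from
Theorem~\ref{thm:main} Wake's description of his scheme in the language of
Katz and Mazur.

\begin{thm}[{\cite[Theorem 1.2]{wake}}]\label{thm:KMD}
Over any base, a homomorphism $(\Z/p\Z)^2\to\mu_p\times\mu_p$ is full if and
only if it and its Cartier dual are both $\times$-homomorphisms.
\end{thm}

\subsection{Acknowledgments}
The routine reduction to the fiber at $p$ (Proposition~\ref{prop:generic} and
Lemma~\ref{lem:reduction}), the coordinates and generators of
Section~\ref{subsec:generators}, and the argument of
Section~\ref{sec:comparison} follow \cite{wake}; all are proved again here.
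Guan \cite[Section 4]{guan} observed that, in characteristic $p$ and in
Oort--Tate coordinates, the group law in the equations may be replaced by
addition. That is related to our passage to lowest-weight parts, but is not
used. Bounding the length of a quotient by means of initial terms is a standard
device from the theory of Gr\"obner bases \cite[Chapter 15]{eisenbud}, though we
need no result of that theory. What is new is the choice of weight, with the
resulting Key Lemma and count.

\section{Full homomorphisms}\label{sec:defn}

Throughout, we write
\[
n=p-1,\qquad N=\#\GL_2(\F_p)=(p^2-1)(p^2-p)=n^2p(p+1).
\]

\subsection{Primitive vectors}
Let $\Phi_p(X)=1+X+\dots+X^{p-1}$. A point $(x,y)$ of $\mu_p\times\mu_p$, with
values in any ring, is \emph{primitive} if $\Phi_p(x)\Phi_p(y)=0$. Over a field
of characteristic different from $p$, this just means $(x,y)\ne(1,1)$.

\subsection{Linear independence}
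Homomorphisms $(\Z/p\Z)^2\to\mu_p\times\mu_p$ are classified by the ring
\[
\cA=\Z[S,T,U,V]/(S^p-1,T^p-1,U^p-1,V^p-1),
\]
the universal one being
\[
h=\begin{pmatrix}S&T\\U&V\end{pmatrix}\colon\ (i,j)\mapsto(S^iT^j,U^iV^j).
\]

\begin{defn}[Wake]
Let $\I\subset\cA$ be the ideal generated by the elements
\[
\Phi_p(S^aT^b)\Phi_p(U^aV^b)\quad\text{and}\quad\Phi_p(S^aU^b)\Phi_p(T^aV^b),
\qquad (a,b)\in\F_p^2\setminus\{(0,0)\}.
\]
The scheme of \emph{full homomorphisms} is
$\uHom^\full_\Z((\Z/p\Z)^2,\mu_p\times\mu_p)=\Spec(\cA/\I)$.
\end{defn}

\begin{prop}\label{prop:generic}
Let $k$ be an algebraically closed field of characteristic different from $p$.
Then $(\cA/\I)\otimes k\cong k^N$, with one factor for each isomorphism
$(\Z/p\Z)^2\to\mu_p(k)^2$.
\end{prop}

\begin{proof}
Identify $\mu_p(k)$ with $\F_p$. Then $\cA\otimes k$ is the ring of all
$k$-valued functions on the finite set $M_2(\F_p)$, so $(\cA/\I)\otimes k$ is
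the ring of functions on the common zeros of $\I$. These are the matrices for
which no non-trivial combination of the columns or of the rows is zero, that
is, the invertible ones.
\end{proof}

\section{Flatness}\label{sec:flat}

Let $A=\cA/p\cA$, and let $I$ be the image of $\I$ in $A$.

\begin{lem}\label{lem:reduction}
If $\dim_{\F_p}(A/I)\le N$, then $\cA/\I$ is a free $\Z$-module of rank $N$.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:generic} with $k=\overline{\Q}$, the finitely
generated abelian group $\cA/\I$ has the form $\Z^N\oplus F$ with $F$ finite.
Its reduction modulo a prime $\ell$ has dimension
$N+\dim_{\F_\ell}(F/\ell F)$. This dimension is at most $N$, by
Proposition~\ref{prop:generic} if $\ell\ne p$ and by hypothesis if $\ell=p$.
So $F/\ell F=0$ for all $\ell$, and $F=0$.
\end{proof}

\subsection{Column and row generators}\label{subsec:generators}
In the coordinates $s=S-1$, $t=T-1$, $u=U-1$, $v=V-1$, we have
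\[
A=\F_p[s,t,u,v]/(s^p,t^p,u^p,v^p).
\]
In $\F_p[X]$ we have $\Phi_p(X)=(X-1)^n$. Taking $(a,b)=(1,i)$ for
$0\le i\le n$, and then $(a,b)=(0,1)$, we find that $I$ contains
\begin{align*}
c_i&=(ST^i-1)^n(UV^i-1)^n, & c_p&=t^nv^n,\\
r_i&=(SU^i-1)^n(TV^i-1)^n, & r_p&=u^nv^n.
\end{align*}

\subsection{The proof of flatness}
By a \emph{monomial} we mean one of the basis elements
$s^\alpha t^\beta u^\gamma v^\delta$ of $A$, where
$0\le\alpha,\beta,\gamma,\delta\le n$. Define its \emph{weight} by
\[
\wt(s^\alpha t^\beta u^\gamma v^\delta)=\alpha+\beta+\gamma+2\delta,
\]
and let $A_w$ be the span of the monomials of weight at least $w$. Then
$A_0=A$, $A_wA_{w'}\subset A_{w+w'}$, and $A_w=0$ for $w>5n$.

\begin{keylem}
If $m$ is one of the monomials
\begin{equation}\label{eq:list}\tag{$*$}
s^{n-j}t^ju^n,\quad s^{n-j}u^jt^n\quad(0\le j\le n),\qquad t^nv^n,\qquad u^nv^n,
\end{equation}
then $m\in I+A_{\wt(m)+1}$.
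\end{keylem}

Call a monomial \emph{standard} if it is divisible by none of the monomials
\eqref{eq:list}.

\begin{proof}[Proof of Theorem \ref{thm:main} assuming the Key Lemma]
Multiplying the conclusion of the Key Lemma by a monomial shows that
$m\in I+A_{\wt(m)+1}$ for every non-standard monomial $m$. So, if $E$ is the
span of the standard monomials, then $A_w\subset E+I+A_{w+1}$ for all $w$.
Since $A_0=A$ and $A_w=0$ for large $w$, we get $A=E+I$. Thus the standard
monomials span $A/I$.

We count the standard monomials $s^\alpha t^\beta u^\gamma v^\delta$. None has
$\beta=\gamma=n$, since $t^nu^n$ occurs in \eqref{eq:list}. Three cases remain.
\begin{itemize}
\item If $\beta<n$ and $\gamma<n$, the monomial is standard, because every
member of \eqref{eq:list} is divisible by $t^n$ or by $u^n$. This gives
$n^2p^2$ monomials.
\item If $\beta<n$ and $\gamma=n$, the only possible divisors in
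\eqref{eq:list} are the $s^{n-j}t^ju^n$ and $u^nv^n$. So the monomial is
standard exactly when $\alpha+\beta<n$ and $\delta<n$. This gives
$\frac{np}{2}\cdot n$ monomials.
\item If $\beta=n$ and $\gamma<n$, we get another $\frac{np}{2}\cdot n$, by
exchanging $t$ and $u$.
\end{itemize}
The total is $n^2p^2+n^2p=N$. Hence $\dim_{\F_p}(A/I)\le N$, and
Lemma~\ref{lem:reduction} applies.
\end{proof}

\begin{cor}\label{cor:basis}
The standard monomials in $S-1$, $T-1$, $U-1$, $V-1$ form a basis of
$(\cA/\I)\otimes\Z_{(p)}$ over $\Z_{(p)}$.
\end{cor}

\begin{proof}
These $N$ elements generate by Nakayama's lemma, and the module is free of
rank $N$.
\end{proof}

\subsection{Key argument}
It remains to read off the lowest-weight parts of the generators.

\begin{proof}[Proof of the Key Lemma]
The monomials $t^nv^n=c_p$ and $u^nv^n=r_p$ lie in $I$. The other members of
\eqref{eq:list} have weight $2n$. Let $0\le i\le n$. Because $v$ has weight $2$,
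\[
ST^i-1\equiv s+it\quad\text{and}\quad UV^i-1\equiv u\pmod{A_2}.
\]
Both sides of these congruences lie in $A_1$, so
\[
c_i\equiv(s+it)^nu^n=\sum_{j=0}^n i^j\binom{n}{j}s^{n-j}t^ju^n\pmod{A_{2n+1}},
\]
where $0^0=1$. The $p$ sums on the right therefore lie in $I+A_{2n+1}$. The
Vandermonde matrix $(i^j)_{0\le i,j\le n}$ is invertible over $\F_p$, and
$\binom nj\ne0$ in $\F_p$ because $n<p$. Hence each $s^{n-j}t^ju^n$ lies in
$I+A_{2n+1}$. The same computation with $r_i$ in place of $c_i$, which
exchanges $t$ and $u$, applies to $s^{n-j}u^jt^n$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{exmp}
For $p=2$ we have $I=(su,\ tv,\ st,\ uv,\ tu+sv)$. The two terms of the last
generator have the same degree, and the weight breaks the tie in favor of $tu$.
The six standard monomials are $1,s,t,u,v,sv$.
\end{exmp}

\section{Comparison with Drinfeld--Katz--Mazur level structures}
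\label{sec:comparison}

\subsection{$\times$-homomorphisms and Cartier duality}
Let $\phi\colon G'\to G$ be a homomorphism of finite locally free group schemes
of the same rank. Following \cite[Section 1.13]{katz-mazur}, we call $\phi$ a
\emph{$\times$-homomorphism} if, after any base change to an affine scheme and
for any function $f$ on $G$, multiplication by $f$ and multiplication by
$\phi^*f$ have the same characteristic polynomial. Isomorphisms have this
property. It is a closed condition on the base, as one sees by taking for $f$ a
combination of the elements of a local basis with indeterminate coefficients.

The groups $(\Z/p\Z)^2$ and $\mu_p\times\mu_p$ are Cartier dual to each other,
and the dual $h^\vee$ of $h$ is given by the transposed matrix. Let
$\I^\KMD\subset\cA$ be the ideal of the locus where $h$ and $h^\vee$ are both
$\times$-homomorphisms.

\subsection{Comparison}
Theorem~\ref{thm:KMD} is the assertion that $\I=\I^\KMD$.

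\begin{proof}[Proof of Theorem \ref{thm:KMD}]
Let $x,y$ be the coordinates on $\mu_p\times\mu_p$, and let $f=x^ay^b$ with
$(a,b)\in\F_p^2\setminus\{(0,0)\}$. Multiplication by $f$ permutes the basis
$\{x^iy^j\}$ without fixed points, so it has trace $0$. Multiplication by
$h^*f$ has trace
\[
\sum_{i,j\in\F_p}(S^iT^j)^a(U^iV^j)^b=\Phi_p(S^aU^b)\Phi_p(T^aV^b).
\]
This element therefore lies in $\I^\KMD$. Using $h^\vee$ instead of $h$ gives
the remaining generators of $\I$, so $\I\subset\I^\KMD$.

Conversely, Theorem~\ref{thm:main} shows that $\cA/\I$ injects into
$(\cA/\I)\otimes\overline{\Q}$. By Proposition~\ref{prop:generic}, this ring is
a product of fields over each of which $h$, and hence $h^\vee$, is an
isomorphism. So $\I^\KMD$ maps to zero in it, and $\I^\KMD\subset\I$.
\end{proof}

\begin{thebibliography}{K-W}

\bibitem[C-N]{chai-norman}
Chai, C.-L.; Norman, P.
Bad reduction of the Siegel moduli scheme of genus two with
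$\Gamma_0(p)$-level structure.
Amer. J. Math. 112 (1990), no. 6, 1003--1071.

\bibitem[Dr]{drinfeld}
Drinfeld, V. G.
Elliptic modules.
Mat. Sb. (N.S.) 94(136) (1974), 594--627.

\bibitem[E]{eisenbud}
Eisenbud, D.
Commutative algebra with a view toward algebraic geometry.
Graduate Texts in Mathematics, 150. Springer, New York, 1995.

\bibitem[G]{guan}
Guan, C.
Full level structure on some group schemes.
arXiv:2008.12400.

\bibitem[K-M]{katz-mazur}
Katz, N.; Mazur, B.
Arithmetic moduli of elliptic curves.
Annals of Mathematics Studies, 108. Princeton University Press, 1985.

\bibitem[K-W]{kottwitz-wake}
Kottwitz, R.; Wake, P.
Primitive elements for $p$-divisible groups.
arXiv:1510.02814.

\bibitem[W]{wake}
Wake, P.
Full level structures revisited: pairs of roots of unity.
arXiv:1506.01750.

\end{thebibliography}
\end{document}
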